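# Saturation of Transverse Spin Diffusion in a Resonant Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-echo experiments on resonant Fermi gases find a transverse spin diffusivity that levels off near $\hbar/m$ at low temperature, where $m$ is the atomic mass. Existing explanations assume a kinetic equation. Here we derive saturation from the many-body Hamiltonian, for a fully polarized three-dimensional gas and on average over the inverse scattering length. In any bounded window of interaction strengths, including windows around unitarity, the averaged diffusivity stays bounded at all times and down to zero temperature. In a sufficiently wide fixed window it also stays away from zero, so the initial loss of echo contrast is cubic in time. As the window widens, the zero-temperature average tends to $(4\pi/105)\,\hbar/m$. The proof keeps any number of particle-hole pairs.

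---

A spin-polarized Fermi gas near a Feshbach resonance is a simple starting point for strongly correlated dynamics. The Pauli principle makes it an ideal gas, yet a single overturned spin scatters as strongly as unitarity allows. A magnetic-field gradient produces such spins by winding the magnetization into a spiral, and a spin echo counts them. Using this method, Bardon *et al.* [1] found a decay compatible with $\exp(-D\alpha^2t^3/12)$, where $\alpha$ is the gradient of the Larmor frequency. The fitted $D$ levelled off near $\hbar/m$ on cooling. Later work [2,3] separated the bare diffusivity $D_0$ from the Leggett-Rice parameter $\gamma$ [4], finding $D_0=2.3(4)\,\hbar/m$ at unitarity. The initial echo decay measures $D=D_0/(1+\gamma^2)$. Longitudinal diffusivities are of similar size [5,6].

The theory of this saturation, reviewed in Ref. [7], is kinetic. Meyerovich, and Jeon and Mullin, predicted that transverse spin currents relax even at $T=0$ [8]. Golosov and Ruckenstein solved the kinetic equation at weak coupling [9], and Enss extended it to resonance in a ladder approximation [10]. The zero-temperature damping has been both disputed and defended [11]. Proofs of diffusion at all times from Hamiltonian dynamics treat a particle weakly coupled to a thermal bath [12]. General bounds on diffusion need an equilibration time or special conserved quantities as input [13]. To our knowledge, no published argument establishes a finite, nonzero transverse diffusivity without approximating the dynamics.

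We consider a uniform, fully polarized gas with contact interactions, scattering length $a$, Fermi wave number $k_F$ and Fermi energy $E_F$. Its temperature lies in $0\le T\le T_0$, where $T_0$ is any fixed multiple of the Fermi temperature. The exact echo contrast at second order in the gradient defines a running diffusivity $D(t)$:

$$1-|M_\perp(t)|=\tfrac1{12}D(t)\,\alpha^2t^3+o(\alpha^2).\tag{1}$$

Ballistic motion gives $D(t)\propto t$, and undamped spin waves give $D(t)\to0$. Saturation requires that $D$ stay finite and nonzero at long times, uniformly as $T\to0$. We write $\langle\cdot\rangle_W$ for the uniform average over $-W\le1/(k_Fa)\le W$.

Our first result holds at strong coupling. There is a constant $C$, depending only on $T_0/T_F$, such that

$$\langle D(t)\rangle_W\le C\,W\,\frac{\hbar}{m}\qquad\text{for all } t>0,\ W\ge1,\ 0\le T\le T_0 .\tag{2}$$

Since $D\ge0$, this also bounds the average over any narrower interval around unitarity. It excludes a low-temperature divergence of that average, such as the $T^{-2}$ law of longitudinal diffusion in a Fermi liquid. It also constrains individual couplings. At each temperature and for almost every $a$, $\liminf_{t\to\infty}D(t)$ is finite and $D(t)=O(\ln^2t)$. The exponent of the initial decay therefore cannot exceed 3.

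Our second result fixes the value of the average. Uniformly in $0\le T\le T_0$,

$$\langle D(t)\rangle_W\to D_*(T)\qquad\text{as } W\to\infty \text{ and } \frac{E_Ft}{\hbar W^2}\to\infty .\tag{3}$$

The function $D_*$, given in Eq. (S14), is continuous and positive, and

$$D_*(0)=\frac{4\pi}{105}\,\frac{\hbar}{m}\approx0.12\,\frac{\hbar}{m}.\tag{4}$$

This number is the weak-coupling value of $D_0/(1+\gamma^2)$ that follows from Eqs. (28) and (29) of Ref. [9]. The new content of Eq. (3) is the order of limits: there is no upper limit on $t$, so an atom may collide arbitrarily often. In particular, there are a finite width $W_0$ and a time $t_0$ such that

$$\tfrac12D_*(T)\le\langle D(t)\rangle_{W_0}\le\tfrac32D_*(T)\qquad\text{for all } t\ge t_0,\ 0\le T\le T_0 .\tag{5}$$

In this averaged sense, the cubic law, the saturation and the zero-temperature damping are exact properties of the Hamiltonian. Equation (4) also shows that $\hbar/m$ sets the scale of the echo diffusivity but is not a literal lower bound on it. This does not conflict with the conjectured bound on the larger coefficient $D_0$.

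The proof has two ingredients. First, the polarized state does not depend on $a$, so the response is analytic in $1/a$. An average over real $1/a$ then equals the response at a complex value, where colliding pairs are absorbed. This is the spectral averaging used in localization theory [14]. Absorption alone bounds nothing at zero frequency, because the wave function might avoid contact.

The second ingredient shows that it cannot. We expand the state in particle-hole pairs, as for the Fermi polaron [15], but without truncation. The contact amplitude is a direct term minus exchange terms, which replace one hole by another. An exchange generically changes the kinetic energy, so it cannot cancel a resonant direct term. The exception is a hole that moves along with the flipped spin, which is a long-wavelength magnon. In three dimensions these configurations occupy little enough phase space to be controlled. The amplitude with $j$ pairs is then bounded by the contact amplitude plus half the amplitude with $j+1$ pairs, and the hierarchy can be summed. Using free motion to spread a degenerate dissipation is the idea behind hypocoercivity [16].

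At the Fermi time no averaging is needed. A trial state that vanishes at contact gives, at $T=0$ and for every scattering length including unitarity,

$$0.15\,\frac{\hbar}{m}\le D(2\hbar/E_F)\le0.30\,\frac{\hbar}{m}.\tag{6}$$

In conclusion, the transverse diffusivity of the polarized gas, averaged across the resonance, saturates at a finite and nonzero multiple of $\hbar/m$. The result has limits. We have not evaluated $C$, $W_0$ or $t_0$, nor shown that $D(t)$ converges at fixed $W$. The lower bound in Eq. (5) needs a wide window, so a long-time lower bound exactly at $1/a=0$ remains open. Finally, Eq. (1) describes the onset of demagnetization in a uniform gas, whereas the value in Ref. [1] averages over a trap and over the whole decay. A field scan in a box potential [6] would test Eqs. (3)–(6) directly.

---

## SUPPLEMENTARY MATERIAL

***Model and echo signal.*** We set $\hbar=m=k_F=1$. The Hamiltonian is the kinetic energy plus $g\int\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow$. Passing to the frame of the spin spiral leaves the interaction unchanged. Up to a sign and a constant, it replaces the gradient by $\frac12\kappa(t')\sum_ip_{iz}\sigma^z_i$, where $\kappa(t')=\alpha\min(t',t-t')$ for an echo at time $t$.

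From now on $\uparrow$ denotes the initial spin direction. The operator $\sum_ip_{iz}\sigma_i^z$ flips one of the $N$ spins and produces a vector $\sqrt N\,J$. Let $L$ be the Hamiltonian in the one-flip sector, minus the energy of the initial Slater determinant. By first-order perturbation theory, the number of flipped spins is $\frac N4\|\int_0^t\kappa(t')e^{iLt'}J\,dt'\|^2$. Each lowers $|M_\perp|$ by $2/N$. With $\sigma$ the spectral measure of $L$ in $J$, and $\operatorname{sinc}y=\sin y/y$, this gives the first of

$$D(t)=\frac{3t}{8}\int\operatorname{sinc}^4\!\Big(\frac{\omega t}{4}\Big)d\sigma(\omega),\qquad \tilde D(\eta)\equiv\int\frac{\eta\,d\sigma(\omega)}{\omega^2+\eta^2}.\tag{S1}$$

Since $\operatorname{sinc}^4y\le2/(1+y^2)$, we have $D(t)\le3\tilde D(4/t)$.

We regularize $L$ by restricting $\uparrow$ momenta to a ball of radius $\Lambda\ge2$, with

$$\frac1g=x-\int_{k<\Lambda}\frac{d^3k}{(2\pi)^3k^2},\qquad x=\frac1{4\pi a}.$$

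All constants below are independent of $\Lambda$. The bounds therefore hold for every limit point as $\Lambda\to\infty$, which is the meaning of Eqs. (2)–(6).

We work in infinite volume, using the particle-hole representation of the ideal gas at temperature $T$ [17]. With $f$ the Fermi function, define measures on the cutoff ball,

$$d\mu(\mathbf q)=f(q)\frac{d^3q}{(2\pi)^3},\qquad d\nu(\mathbf k)=[1-f(k)]\frac{d^3k}{(2\pi)^3},$$

and put $n=\int d\mu$ and $u^2=n^{-1}\int q_z^2\,d\mu$. Uniformly in $T\le T_0$, $f$ has a Gaussian upper bound, and the unit ball has $\mu$-measure at least some $m_0>0$.

A one-flip state $\psi$ has components $\psi_j(\mathbf k_1,\dots,\mathbf k_j;\mathbf q_0,\dots,\mathbf q_j)$ with $j$ particles and $j+1$ holes, antisymmetric in each group. A function of $j$ particles and $h$ holes has squared norm $(j!\,h!)^{-1}\int|\cdot|^2d\nu^jd\mu^h$. The flipped atom has momentum $\mathbf p=\sum\mathbf q_i-\sum\mathbf k_i$. Then

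$$L=E+gA^\dagger A,\qquad E=\tfrac12\Big(p^2+\sum k_i^2-\sum q_i^2\Big),\qquad A=b^\dagger+c .\tag{S2}$$

Here $A$ removes an $\uparrow$ atom at the position of the flipped atom. The anticommuting operators $b$ and $c$ annihilate a hole and a particle with constant wave function. Up to a sign, they integrate over one argument with $d\mu$ and $d\nu$, respectively. They are bounded, and $\{b,b^\dagger\}=n$.

The vector $J=q_z/\sqrt n$ lies in the sector $j=0$, where $E=0$. It obeys $\|J\|=u$ and $bJ=0$. Hence $\xi=b^\dagger J$ satisfies $b\xi=nJ$ and $\|\xi\|^2=nu^2$.

***Complex scattering length.*** Let $0<\eta\le1$ and $\operatorname{Im}x=K>0$. Define

$$\psi=(i\eta-L)^{-1}J,\qquad \phi=gA\psi,\qquad F=\langle J|\psi\rangle .$$

Because $\operatorname{Im}g<0$, we have $\|\psi\|\le u/\eta$. Thus $F$ is bounded and analytic in the upper half of the $x$ plane. It is continuous up to the real axis, except possibly at the point $1/g=0$, and there $-\operatorname{Im}F=\tilde D$. Poisson's formula gives

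$$-\operatorname{Im}F\big|_{x=iK}=\frac1\pi\int\frac{K\,\tilde D(\eta;x)}{x^2+K^2}\,dx .\tag{S3}$$

The contact amplitude $\phi$ has components $\phi_j$ with $j$ particles and $j+2$ holes. In components, with $\phi_{-1}=0$,

$$(i\eta-E)\psi_j=\delta_{j0}J+S_j,\qquad S_j=c^\dagger\phi_{j-1}+b\phi_j,\tag{S4}$$

$$b^\dagger\psi_j+c\psi_{j+1}=\phi_j/g .\tag{S5}$$

Pairing Eq. (S4) with $\psi$ and with $J$ yields, respectively,

$$-\operatorname{Im}F=\eta\|\psi\|^2+K\|\phi\|^2,\qquad \langle\xi|\phi_0\rangle=-u^2+i\eta F .\tag{S6}$$

***Closing the particle-hole hierarchy.*** Fix $R\ge1$. Call a configuration with $h$ holes *$R$-admissible* if

$$\sum q_i^2\le R^2+h,\qquad \sum k_i^2\le R^2+h+2 ,$$

and let $\|\cdot\|_R$ be the norm restricted to such configurations. Adding a hole with $q\le1$ preserves admissibility. So does adding a particle, if the new configuration has $|E|\le1$.

Below, $C$ denotes a constant and $P\ge1$ a polynomial in $R+j$. Both depend only on $T_0$ and may change from line to line. Admissible momenta are bounded by $P$. Each of the $j$ terms of $c^\dagger\phi_{j-1}$ is constant in one particle momentum, and $\|b\|=\sqrt n$. Therefore $\|S_j\|_R\le P\|\phi\|$.

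We measure the distance from a magnon by

$$d=\min\big(1,|\mathbf p-\mathbf q_0|,\dots,|\mathbf p-\mathbf q_j|\big),\qquad N_j=\|d\,\psi_j\|_R .$$

The first estimate is that, for $j\ge0$ and $0<\delta\le1$,

$$\|b^\dagger\psi_j-x\phi_j\|_R\le P\big(\delta^{-1}\|\phi\|+\delta^{1/6}N_{j+1}\big).\tag{S7}$$

To prove it, note that by Eq. (S5) the vector on the left equals

$$-c\psi_{j+1}-\phi_j\int_{k<\Lambda}\frac{d^3k}{(2\pi)^3k^2}.$$

Fix an admissible argument of $\phi_j$, and let $\mathbf k$ be the momentum integrated by $c$. Then $\mathbf p=\mathbf s-\mathbf k$ and $E=k^2-\mathbf s\cdot\mathbf k+E_0$, where $\mathbf s$ and $E_0$ are fixed and bounded by $P$. We split the integral at $|E|=\delta$.

The set $|E|\le\delta$ is a spherical shell of volume at most $P\delta$. For any set $U$ and point $\mathbf k'$, $\int_U|\mathbf k-\mathbf k'|^{-2}d^3k\le C|U|^{1/3}$. Since $d^{-2}\le1+\sum_i|\mathbf s-\mathbf q_i-\mathbf k|^{-2}$, the integral of $d^{-2}$ over the shell is at most $P\delta^{1/3}$. The Cauchy-Schwarz inequality gives the second term of Eq. (S7).

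For $|E|>\delta$ we substitute $\psi_{j+1}=S_{j+1}/(i\eta-E)$. One term of $c^\dagger\phi_j$ is independent of $\mathbf k$. Together with the counterterm, it multiplies $-\phi_j$ by

$$\int_{|E|>\delta}\frac{d\nu}{i\eta-E}+\int_{k<\Lambda}\frac{d^3k}{(2\pi)^3k^2}.$$

The region $k\le4(1+|\mathbf s|+|E_0|)$ contributes at most $P/\delta$. Outside it $E\ge k^2/2$, and

$$\frac1{i\eta-E}=-\frac1{k^2}-\frac{\mathbf s\cdot\mathbf k}{k^4}+O\Big(\frac P{k^4}\Big).$$

The first term cancels the counterterm, the second is odd, and the third is integrable. The part of $d\nu$ proportional to $f$ contributes a bounded amount.

All remaining terms of $S_{j+1}$ are square integrable in $\mathbf k$. We apply Cauchy-Schwarz with $\int_{|E|>\delta}E^{-2}d\nu\le P/\delta^2$ and integrate over the other momenta, which are bounded. The result is at most $P\|\phi\|/\delta$, proving Eq. (S7).

The second estimate is that, for $j\ge1$,

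$$N_j\le P\big(\|b^\dagger\psi_j\|_R+\|\phi\|\big).\tag{S8}$$

Let $Y$ be an admissible argument of $\psi_j$ with $d(Y)>0$. Set $\delta_Y=\epsilon\,d(Y)/(j+1)$, where $\epsilon=m_0/8\pi$. If $|E(Y)|>\delta_Y$, then Eq. (S4) gives $d(Y)|\psi_j(Y)|\le(j+1)|S_j(Y)|/\epsilon$, which suffices.

Suppose instead that $|E(Y)|\le\delta_Y$. Let $Y_i$ be $Y$ with $\mathbf q_i$ replaced by a new hole $\mathbf q'$. Then

$$(b^\dagger\psi_j)(Y,\mathbf q')=\pm\Big[\psi_j(Y)-\sum_i\psi_j(Y_i)\Big],\qquad E(Y_i)-E(Y)=(\mathbf p-\mathbf q_i)\cdot(\mathbf q'-\mathbf q_i).$$

The condition $|E(Y_i)-E(Y)|\le2\delta_Y$ confines $\mathbf q'$ to a slab of thickness at most $4\epsilon/(j+1)$. Inside the unit ball, the $j+1$ slabs have total $\mu$-measure at most $4\pi\epsilon=m_0/2$. On the rest of the ball, which has measure at least $m_0/2$, every $|E(Y_i)|$ exceeds $\delta_Y$. There Eq. (S4) gives

$$d(Y)|\psi_j(Y)|\le|(b^\dagger\psi_j)(Y,\mathbf q')|+\frac{j+1}{\epsilon}\sum_i|S_j(Y_i)| .$$

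We square this, average over these $\mathbf q'$, and integrate over $Y$. The configuration $(Y,\mathbf q')$ is $R$-admissible and $Y_i$ is $(R+1)$-admissible. The variable $\mathbf q_i$, absent from $Y_i$, integrates to at most $n$. This proves Eq. (S8).

Now insert Eq. (S7) into Eq. (S8), and choose $\delta$ so that the coefficient of $N_{j+1}$ is $1/2$. Then $1/\delta$ is again a polynomial, and for $j\ge1$

$$N_j\le PB+\tfrac12N_{j+1},\qquad B=\|\phi\|+|x|\Big(\sum_{i\ge1}\|\phi_i\|^2\Big)^{1/2}.$$

Since $N_j\le u/\eta$ for all $j$, the remainder vanishes on iteration. A polynomial is summable against $2^{-j}$, so

$$N_1,\ N_2\le P(R)\,B,\tag{S9}$$

with no dependence on $\eta$.

Polynomial growth in $R$ is harmless. In each scalar product below, we split the hole momenta into shells $(R-1)^2\le\sum q_i^2<R^2$, $R=1,2,\dots$. On each shell the measure $\mu$ gives the test function a Gaussian factor in $R$, and the sum converges.

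***Upper bound.*** Since $b\xi=nJ$,

$$nF=\langle\xi|b^\dagger\psi_0\rangle=x\langle\xi|\phi_0\rangle+\langle\xi|b^\dagger\psi_0-x\phi_0\rangle .$$

Equation (S7) with $j=0$ and $\delta=1$, followed by Eq. (S9), gives $|F|\le C(1+|x|)\|\phi\|$. Equation (S6) gives $K\|\phi\|^2\le|F|$. Hence at $x=iK$ with $K\ge1$,

$$|F|\le CK,\qquad\|\phi\|\le C .\tag{S10}$$

The kernel in Eq. (S3) is at least $1/(2\pi K)$ for $|x|\le K$. Taking $K=W$ gives $\langle\tilde D(\eta)\rangle_W\le CW$, which implies Eq. (2) for $t\ge4$. For $t<4$ we use $D(t)\le3u^2t/8$.

Fatou's lemma gives $\liminf_{t\to\infty} D(t)<\infty$ for almost every $a$. The sum $\sum_{l\ge1}l^{-2}\tilde D(2^{-l})$ is locally integrable in $x$, hence finite almost everywhere. Also $\tilde D(\eta')\le2\tilde D(\eta)$ for $\eta/2\le\eta'\le\eta$. Together these give $D(t)=O(\ln^2t)$.

***Response far from the real axis.*** Take $x=iK$ along any sequence with $K\to\infty$, $\eta K^2\to0$, $\Lambda\to\infty$ and $T$ convergent. We show that

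$$\Delta\equiv-\operatorname{Im}F-Ku^2/n\ \longrightarrow\ D_*(T).\tag{S11}$$

By Eqs. (S6) and (S10), $\phi=-[1+O(\eta K)]\,\xi/n+\phi^\perp$ with $\phi^\perp$ orthogonal to $\xi$. Put $\beta=(1+K\|\phi^\perp\|^2)^{1/2}$. Equations (S6) and (S9) give

$$\beta^2\le1+\Delta+o(1),\qquad\|\phi^\perp\|\le\beta K^{-1/2},\qquad N_1,N_2\le P\beta K^{1/2}.\tag{S12}$$

In the sector $j=1$, with particle $\mathbf k$ and holes $\mathbf q,\mathbf q'$,

$$E=(\mathbf k-\mathbf q)\cdot(\mathbf k-\mathbf q'),\qquad d=\min(1,|\mathbf k-\mathbf q|,|\mathbf k-\mathbf q'|),\qquad|c^\dagger\xi|=\frac{|q_z-q_z'|}{\sqrt n}.$$

Let $\Gamma=n/K$ and $G=(i\eta+i\Gamma-E)^{-1}$, and write $\psi_1=Gc^\dagger\phi_0+e$. Pairing Eq. (S5) with $\xi$ gives the exact identity

$$nF=\langle\xi|(x-\Pi)\phi_0\rangle-\langle c^\dagger\xi|e\rangle,\qquad\Pi=\int G\,d\nu+\int_{k<\Lambda}\frac{d^3k}{(2\pi)^3k^2}.\tag{S13}$$

We use two volume estimates. At fixed holes, the density of $E$ under $d\nu$ is at most $P$ for $|E|\le1$. With the large-$k$ expansion above, this gives $|\Pi|\le P\ln K$ and $\int|G|^2d\nu\le PK$. At fixed $\mathbf k$ and $\mathbf q$, $E$ is linear in $\mathbf q'$ with slope $Q=|\mathbf k-\mathbf q|$. The set $\{\mathbf q':|E|\le\delta\}$ therefore has measure at most $P\min(1,\delta/Q)$, and likewise with the holes exchanged.

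We claim that $\langle c^\dagger\xi|e\rangle=o(\beta)$. Set $\delta_1=K^{-9/8}$, $\delta_2=K^{-7/8}$ and $d_0=K^{-1/8}$, and divide the integral into three regions.

(i) *The region $|E|\le\delta_1$.* The volume estimates give $\int d^{-2}\le P\delta_1\ln K$. The part $\psi_1$ of $e$ therefore contributes at most $PN_1(\delta_1\ln K)^{1/2}\le P\beta K^{-1/16}(\ln K)^{1/2}$. The part $Gc^\dagger\phi_0$ contributes at most $PK\delta_1=PK^{-1/8}$.

(ii) *The region where $|E|>\delta_2$, or where $|E|>\delta_1$ and $d\le d_0$.* Equation (S4) gives

$$(i\eta-E)e=b\phi_1+i\Gamma Gc^\dagger\phi_0 .$$

On each shell of hole momenta, the right side has norm at most $P\beta K^{-1/2}$. On this region $\int E^{-2}\le P(1/\delta_2+d_0^2/\delta_1)\le PK^{7/8}$. The contribution is at most $P\beta K^{-1/16}$.

(iii) *The region $\delta_1<|E|\le\delta_2$, $d>d_0$.* Equation (S4) and $\{b,b^\dagger\}=n$ give

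$$e=G(b\phi_1+i\Gamma\psi_1)=\frac Gx\Big[b\,(x\phi_1-b^\dagger\psi_1)-b^\dagger b\,\psi_1\Big].$$

Let $\theta$ be $G^*c^\dagger\xi$ restricted to this region. The contribution is

$$x^{-1}\langle b^\dagger\theta|x\phi_1-b^\dagger\psi_1\rangle-x^{-1}\langle b\theta|b\psi_1\rangle .$$

On the support of $\theta$ we have $k^2\le q^2+q'^2+2$, so all configurations involved are admissible. Since $\|b^\dagger\theta\|\le PK^{1/2}$, Eq. (S7) with $\delta=K^{-1/4}$ bounds the first term by $P(K^{-1/4}+\beta K^{-1/24})$. For the second term, $|b\theta|\le PK\delta_2/d_0=PK^{1/4}$ pointwise. As $d^{-2}$ is locally integrable, that term is at most $PK^{-3/4}N_1\le P\beta K^{-1/4}$.

This proves the claim. Inserting the decomposition of $\phi$ into Eq. (S13) now gives

$$\Delta=n^{-2}\langle c^\dagger\xi|(-\operatorname{Im}G)\,c^\dagger\xi\rangle+o(\beta).$$

The function $-\operatorname{Im}G$ is a Lorentzian of area $\pi$ and vanishing width. The density of $E$ under the weight $|c^\dagger\xi|^2$ is at most $C(1+|E|)^{1/2}$. By dominated convergence it is jointly continuous in $E$, $T$ and $1/\Lambda$. Thus $\Delta=D_*+o(\beta)$, where, at $\Lambda=\infty$,

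$$D_*(T)=\frac{\pi}{2n^3}\int d\mu(\mathbf q)\,d\mu(\mathbf q')\,d\nu(\mathbf k)\,(q_z-q_z')^2\,\delta\big((\mathbf k-\mathbf q)\cdot(\mathbf k-\mathbf q')\big).\tag{S14}$$

The first inequality in Eq. (S12) now shows that $\beta$ is bounded, and Eq. (S11) follows.

The function $D_*$ is continuous, and it is clearly positive for $T>0$. At $T=0$ put $s=|\mathbf q+\mathbf q'|/2$, $r=|\mathbf q-\mathbf q'|/2$ and $\zeta=(1-s^2-r^2)/(2sr)$. Only $0<\zeta<1$ contributes. A fraction $\zeta$ of the relative directions places both holes inside the Fermi sphere, and a fraction $(1-\zeta)/2$ places the particle outside. With $n=1/6\pi^2$,

$$D_*(0)=36\pi\int_0^1\!dr\int_{1-r}^{\sqrt{1-r^2}}\!ds\;s^2r^5(\zeta-\zeta^2)=36\pi\Big(\frac1{504}-\frac1{1080}\Big)=\frac{4\pi}{105}.$$

***Return to real couplings and real time.*** We use the continuity theorem for Stieltjes transforms in the following form. Let $\rho_i$ and $\rho$ be positive measures on the real line, with $\rho$ absolutely continuous. Suppose that

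$$\int\frac{d\rho_i(y)}{y^2+\ell^2}\to\int\frac{d\rho(y)}{y^2+\ell^2}<\infty\qquad\text{for all }\ell>1 .$$

Then $\int w\,d\rho_i\to\int w\,d\rho$ for every bounded, even, piecewise continuous $w$ that is $o(y^{-2})$ at infinity. Indeed, the measures $d\rho_i/(y^2+4)$ have weak limit points in the variable $y^2\in[0,\infty]$. An atom at infinity is excluded by letting $\ell\to\infty$, and the transform determines the rest.

Take any sequence with $W\to\infty$, $t/W^2\to\infty$, $\Lambda\to\infty$ and $T$ convergent. Put $X=W/4\pi$, and let $\eta$ be any fixed multiple of $1/t$. Equations (S3) and (S11) at $K=\ell X$ give

$$\frac1\pi\int\frac{\tilde D(\eta;Xy)}{y^2+\ell^2}\,dy=\frac{Xu^2}{n}+\frac{D_*}{\ell}+o(1).$$

The large first term, which reflects the nearly free gas at $a\to0$, does not depend on $\ell$. Subtracting the case $\ell=1$ removes it:

$$\int\frac{\tilde D(\eta;Xy)\,dy}{(y^2+1)(y^2+\ell^2)}\to\frac{\pi D_*}{\ell(\ell+1)}=\int\frac{D_*\,dy}{(y^2+1)(y^2+\ell^2)} .$$

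Apply the continuity theorem to $d\rho_i=\tilde D\,dy/(1+y^2)$, with $w=(1+y^2)/2$ for $|y|\le1$ and $w=0$ otherwise. It gives $\langle\tilde D(\eta)\rangle_W\to D_*$.

Next let $\rho_i$ be the image of $(t/4)\langle\sigma\rangle_W$ under $y=\omega t/4$. The last result at $\eta=4\ell/t$ says that $\int d\rho_i/(y^2+\ell^2)\to D_*/\ell$, which is the transform of $D_*\,dy/\pi$. The continuity theorem and Eq. (S1) give

$$\langle D(t)\rangle_W=\frac32\int\operatorname{sinc}^4y\;d\rho_i\to\frac{3D_*}{2\pi}\int\operatorname{sinc}^4y\;dy=D_* .$$

The sequence was arbitrary and $[0,T_0]$ is compact, so the convergence is uniform in $T$. This proves Eq. (3). Equation (5) follows because $D_*$ has a positive minimum on $[0,T_0]$.

***Bound at every scattering length.*** Let $T=0$ and let $g$ be real. Let $c^\dagger(v)$ create a particle with wave function $v$, normalized by $\int v\,d\nu=1$. Then $\{A,c^\dagger(v)\}=1$ and $A^2=0$. The vector

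$$\chi=A\,c^\dagger(v)J=J-c^\dagger(v)\,\xi$$

obeys $A\chi=0$, so $L\chi=E\chi$ at every coupling.

Choose $v\propto k^{-4}$. As $\Lambda\to\infty$ we have $v=2\pi^2/k^4$ and $u^2=1/5$, so that $\langle\chi|J\rangle=u^2$ and $\|\chi\|^2=\frac{16}{15}u^2$. Under the normalized weight $|\xi|^2$, the means of $|\mathbf q+\mathbf q'|^2$, $\mathbf q\cdot\mathbf q'$ and $(\mathbf q\cdot\mathbf q')^2$ are $32/35$, $-1/5$ and $1/7$. Averaging also over the direction of $\mathbf k$ turns $E^2$ into $k^4-\frac2{21}k^2+\frac17$. Hence

$$\|L\chi\|^2=\frac{u^2}{3}\Big(1-\frac2{63}+\frac1{35}\Big)<\frac{u^2}3 .$$

The Cauchy-Schwarz inequality gives $u^4\le\|(L-i\eta)\chi\|^2\,\tilde D(\eta)/\eta$, and therefore

$$\tilde D(\eta)\ge\frac{3\eta}{5+16\eta^2}.$$

At $\eta=2$ this reads $\int d\sigma/(\omega^2+4)\ge1/23$. Finally,

$$1\ge\operatorname{sinc}^4\omega\ge\max\Big(0,1-\frac{2\omega^2}3\Big)\ge\frac{44}{3(\omega^2+4)}-\frac83 .$$

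Inserting this into Eq. (S1) at $t=4$, which is $2\hbar/E_F$, gives $18/115\le D\le3/10$. This proves Eq. (6).

---

**References**

[1] A. B. Bardon *et al.*, Science **344**, 722 (2014); arXiv:1310.5140.

[2] S. Trotzky *et al.*, Phys. Rev. Lett. **114**, 015301 (2015).

[3] C. Luciuk *et al.*, Phys. Rev. Lett. **118**, 130405 (2017).

[4] A. J. Leggett, J. Phys. C **3**, 448 (1970).

[5] A. Sommer, M. Ku, G. Roati, M. W. Zwierlein, Nature **472**, 201 (2011).

[6] D. Zhang, J. Lang, J. E. Thomas, arXiv:2607.29647.

[7] T. Enss, J. H. Thywissen, Annu. Rev. Condens. Matter Phys. **10**, 85 (2019).

[8] A. E. Meyerovich, Phys. Lett. A **107**, 177 (1985); J. W. Jeon, W. J. Mullin, Phys. Rev. Lett. **62**, 2691 (1989).

[9] D. I. Golosov, A. E. Ruckenstein, J. Low Temp. Phys. **112**, 265 (1998); arXiv:cond-mat/9707020.

[10] T. Enss, Phys. Rev. A **88**, 033630 (2013).

[11] I. A. Fomin, JETP Lett. **65**, 749 (1997); V. P. Mineev, arXiv:cond-mat/0310620.

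[12] W. De Roeck, J. Fröhlich, arXiv:0906.5178; W. De Roeck, A. Kupiainen, arXiv:1107.4832.

[13] T. Hartman, S. A. Hartnoll, R. Mahajan, arXiv:1706.00019; T. Prosen, arXiv:1310.8629.

[14] B. Simon, T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); F. Gesztesy, K. A. Makarov, arXiv:math/0203142.

[15] F. Chevy, Phys. Rev. A **74**, 063628 (2006); R. Combescot, S. Giraud, Phys. Rev. Lett. **101**, 050404 (2008).

[16] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).

[17] H. Araki, W. Wyss, Helv. Phys. Acta **37**, 136 (1964).
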